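\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bnu}{\boldsymbol\nu}
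\newcommand{\sfJ}{\mathsf J}
\newcommand{\wt}{\widetilde}
\newcommand{\tensor}{\otimes}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}

\begin{document}
\title[Multivariate Askey-Wilson function transforms]{Multivariate Askey-Wilson function transforms from the irreducible representations of $\U_q(\su(1,1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the iterated coproducts of self-adjoint twisted primitive elements in an arbitrary tensor product of infinite-dimensional irreducible $*$-representations of $\U_q(\su(1,1))$, and we classify their nested commuting self-adjoint extensions. For every choice of extensions, the change of base between the two families of eigenfunctions is a unitary integral transform whose kernel is built from bispectral nested products of Askey-Wilson functions. We determine exactly when the operators are essentially self-adjoint, and exactly when the unbounded discrete spectra can be placed on $q$-lattices. Both require the factors to be positive discrete series, followed by at most one principal, complementary or strange series, followed by negative discrete series.
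\end{abstract}
\maketitle

\section{Introduction}

In this paper we develop the $L^2$-theory of multivariate Askey-Wilson functions that comes from the quantum algebra $\U_q(\su(1,1))$. We allow all infinite-dimensional irreducible $*$-representations and the whole self-adjoint parameter range of the twisted primitive elements.

Put $p=q^2$. For parameters with $bc=\la^2aa'$ we write the Askey-Wilson function in base $p$ as
\begin{equation}\label{eq:AW}
\mathcal W(x,y;a,a',b,c,\la)=\frac{(ab,ac,a'x^{\pm1},\la a'y^{\pm1})_\infty}{(a'/a)_\infty}
\rphis{4}{3}{ax^{\pm1},\la ay^{\pm1}}{ab,ac,pa/a'}{p}+(a\leftrightarrow a').
\end{equation}
This is $(ab,ac,bc,aa',a'x^{\pm1},\la a'y^{\pm1})_\infty$ times the function $\phi_y(x;a;b,c;p/a';p)$ of Koelink and Stokman \cite[\S3]{KS2}, who showed that it is the kernel of a unitary transform. For $y\in\la ap^{\N}$ the second term vanishes and the first is a multiple of an Askey-Wilson polynomial.

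These functions are tied to Koornwinder's twisted primitive elements \cite{K}. Rosengren \cite{R} found the polynomials as overlap coefficients in the positive discrete series. The non-polynomial case belongs to the principal series, see Koelink and Stokman \cite{KS1}, Koelink and Rosengren \cite{KR} and Stokman \cite{St}.

Gasper and Rahman \cite{GR05} introduced multivariate Askey-Wilson polynomials as nested products of univariate ones, and Iliev \cite{Il} proved that they are bispectral. Groenevelt \cite{G1} obtained them, with their orthogonality and difference equations, as overlap coefficients for the coproducts of two twisted primitive elements $Y_s$ and $\wt Y_{t,u}$. In that work every tensor factor is a positive discrete series, $|s|=1$, and $t$ is real with $|t|\ge q^{-1}$.

Geronimo and Iliev \cite{GI} extended the polynomials to bispectral nested products of Askey-Wilson functions. Groenevelt \cite{G2} then interpreted these functions as overlap coefficients and derived their difference equations from the coproduct. For the modular double, Groenevelt and Ledoux \cite{GL} recently constructed hyperbolic analogues and proved that they give unitary transforms. We know of no such $L^2$-theory in several variables for $0<q<1$ beyond the polynomial case. One obstacle is that the operators involved are usually not essentially self-adjoint.

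We remove the restrictions of \cite{G1} on the representations and on $s,t$. Say that a representation has type $+$ or $-$ if it is a positive or negative discrete series, and type $0$ if it is a principal, complementary or strange series. A tensor product is \emph{regular} if its word of types is
\[
+\cdots+\,-\cdots-\qquad\text{or}\qquad+\cdots+\,0\,-\cdots-,
\]
where the blocks may be empty. Our results are as follows.
\begin{enumerate}[(a)]
\item For every tensor product and all $s,t\in\R^\times\cup\T$ we classify the commuting self-adjoint extensions that are \emph{nested}, meaning that each acts on the same tensor factors as the operator it extends (Proposition \ref{prop:nested}).
\item Every pair of such extensions gives a unitary transform. Its kernel is a finite linear combination of bispectral nested products of Askey-Wilson functions (Theorems \ref{thm:unitary}--\ref{thm:difference}).
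\item The operators are all essentially self-adjoint exactly when the product is regular and $s,t$ avoid the annulus $q<|x|<q^{-1}$. Nested extensions whose unbounded discrete spectra contain $q$-lattices, as in \cite{G1,KS2}, exist exactly when the product is regular and $s,t$ are real. In both statements the condition on $s$ is dropped for the word $+\cdots+$, and that on $t$ for $-\cdots-$ (Theorem \ref{thm:sharp}).
\end{enumerate}
For regular products with real $s,t$ we obtain a multivariate Askey-Wilson function transform whose Plancherel measures are given by product formulas. For two or more principal series we still obtain unitary transforms, but the discrete spectrum necessarily leaves the $q$-lattices. This negative statement concerns nested extensions in these tensor products. It does not exclude Plancherel formulas on other Hilbert spaces.

The nested eigenfunctions, and the derivation of difference equations from the action of $K^{-2}$, follow \cite{KvdJ,G1}. The difference equations themselves are known for the positive discrete and principal series \cite{Il,GI,G1,G2}. The univariate spectral analysis is also largely known \cite{AI,CI,KS1,G04}. We include proofs because we need all types and all boundary conditions in one normalization.

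Section \ref{sec:Uq} introduces the representations. Section \ref{sec:one} treats one twisted primitive element, and Section \ref{sec:two} the overlap of two. Section \ref{sec:multi} deals with tensor products, and Section \ref{sec:main} contains the main theorems. The appendix treats a summation method and evaluates the overlap coefficients.

\subsection{Notations and conventions}
Throughout, $0<q<1$, $p=q^2$, $\N=\{0,1,\ldots\}$, and $\T$ is the unit circle. All $q$-shifted factorials and $q$-hypergeometric series \cite{GR} have base $p$, which is omitted. A symbol $x^{\pm1}$ in a list of arguments stands for both entries $x,x^{-1}$. We put $\theta(x)=(x,p/x)_\infty$, so that
\begin{equation}\label{eq:theta}
\theta(p^nx)=(-x)^{-n}q^{-n(n-1)}\theta(x),\qquad n\in\Z.
\end{equation}
We write
\[
[x]=x+x^{-1},\qquad \Om=\R^\times\cup\T,\qquad \Om_0=\{x\in\Om\mid q<|x|<q^{-1}\}.
\]
Measures on $\Om$ are understood modulo $x\leftrightarrow x^{-1}$, that is, as measures in $[x]\in\R$. By $F_0$ we denote the finitely supported functions on a countable set.

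\section{The quantum algebra $\U_q$}\label{sec:Uq}
The algebra $\U_q=\U_q(\su(1,1))$ has generators $K^{\pm1},E,F$ and relations
\[
KE=qEK,\qquad KF=q^{-1}FK,\qquad EF-FE=\frac{K^2-K^{-2}}{q-q^{-1}}.
\]
The involution is $K^*=K$, $E^*=-F$. The coproduct is $\De(K)=K\tensor K$ and $\De(X)=K\tensor X+X\tensor K^{-1}$ for $X=E,F$. Its iterates are $\De^n:\U_q\to\U_q^{\tensor(n+1)}$.

\subsection{Twisted primitive elements}
Let $X_+=(q^{-1}-q)q^{1/2}EK$, $X_-=X_+^*$ and $\wt X_\pm=q^{\mp1}X_\pm K^{-2}$. We work with
\[
J_s=X_++X_-+[s]K^2,\qquad \wt J_{t,u}=-u\wt X_+-u^{-1}\wt X_-+[t]K^{-2}.
\]
In the notation of \cite{G1}, $J_s=[s]+(q^{-1}-q)Y_s$ and $\wt J_{t,u}=[t]-(q^{-1}-q)\wt Y_{t,u}$. These elements are self-adjoint precisely when $s,t\in\Om$ and $u\in\T$. Their coproducts are
\begin{equation}\label{eq:coproduct}
\begin{split}
\De(J_s)&=(X_++X_-)\tensor1+K^2\tensor J_s,\\
\De(\wt J_{t,u})&=\wt J_{t,u}\tensor K^{-2}-1\tensor(u\wt X_++u^{-1}\wt X_-).
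\end{split}
\end{equation}
We have $K^{-2}J_s-[s]=q^{-1}\wt X_++q\wt X_-$ and $J_sK^{-2}-[s]=q\wt X_++q^{-1}\wt X_-$. Solving for $\wt X_\pm$ gives, for every $s$ (cf.\ \cite[Lemma 4.3]{G1}),
\begin{equation}\label{eq:JinK}
\wt J_{t,u}=[t]K^{-2}-\gamma_uK^{-2}J_s-\gamma_{1/u}J_sK^{-2}+\frac{[u][s]}{[q]},\qquad \gamma_u=\frac{u/q-q/u}{q^{-2}-q^2}.
\end{equation}

\subsection{The irreducible $*$-representations}
For $\ep>0$ and $z\in\Om$ put
\[
\ka_n=\ep p^n,\qquad a_n=\sqrt{(1-qz\ka_n)(1-q\ka_n/z)}.
\]
A representation $\pi$ on $H=\ell^2(I)$, with domain $F_0$ and standard basis $e_n$, is given by
\[
Ke_n=\ka_n^{1/2}e_n,\qquad X_+e_n=a_ne_{n+1},\qquad X_-e_n=a_{n-1}e_{n-1}
\]
in each of the following cases:
\begin{itemize}
\item type $+$: $I=\N$, $\ep=q^k$, $z=q^{k-1}$, with $k>0$;
\item type $-$: $I=-\N$, $\ep=q^{-k}$, $z=q^{k-1}$, with $k>0$;
\item type $0$: $I=\Z$, with $\ep,z$ such that $a_n^2>0$ for all $n$.
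\end{itemize}
Up to equivalence and the sign of $K$, these are all infinite-dimensional irreducible $*$-representations in which $K$ is diagonalizable \cite{BK}. They depend on $z$ only through $[z]$. The same formulas define an action on all functions on $I$.

The \emph{mirror} $\pi^\vee$ of $\pi$ has data $(-I,1/\ep,z)$, so mirroring exchanges the types $+$ and $-$. With $(Rf)(n)=(-1)^nf(-n)$ and $(M_uf)(n)=u^nf(n)$ one checks on the basis that
\begin{equation}\label{eq:mirror}
\pi(\wt J_{t,u})=M_uR\,\pi^\vee(J_t)\,RM_u^{-1},\qquad \pi(K^{-2})=R\,\pi^\vee(K^2)\,R.
\end{equation}
It is therefore enough to analyze $J_s$.

\section{Eigenfunctions of a twisted primitive element}\label{sec:one}

\subsection{Al-Salam--Chihara polynomials and little $q$-Jacobi functions}
The equation $\pi(J_s)f=[x]f$ reads
\begin{equation}\label{eq:rec}
a_nf(n+1)+[s]\ka_nf(n)+a_{n-1}f(n-1)=[x]f(n),\qquad n\in I.
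\end{equation}
For the types $\pm$ let $v_{x,s}$ be the solution with $v_{x,s}(0)=1$. It is a polynomial in $[x]$ and $[s]$. For type $+$ we have $v_{x,s}(n)=Q_n/(p,q^{2k})_n^{1/2}$, where the monic Al-Salam--Chihara polynomials $Q_n$ have the generating function \cite[\S14.8]{KLS}
\begin{equation}\label{eq:gf}
\sum_{n\ge0}\frac{Q_n}{(p)_n}\zeta^n=\frac{(q^ks^{\pm1}\zeta)_\infty}{(x^{\pm1}\zeta)_\infty}.
\end{equation}
For type $-$, $v_{x,s}(-n)$ is $Q_n$ with $q$ replaced by $q^{-1}$, up to a factor independent of $x,s$.

The function $G(a,b;c;\zeta)=(c,\zeta)_\infty\,{}_2\varphi_1(a,b;c;\zeta)$ is entire. By \cite[(III.1), (III.3), (4.3.2)]{GR} it satisfies $G(a,b;c;1)=(a,b)_\infty$, $G(a,b;c;\zeta)=G(c/a,c/b;c;ab\zeta/c)$ and
\begin{equation}\label{eq:connection}
G(a,b;c;\zeta)=\frac{(b,c/a)_\infty\,\theta(a\zeta)}{(b/a,p/\zeta)_\infty}\rphis{2}{1}{a,pa/c}{pa/b}{\frac{pc}{ab\zeta}}+(a\leftrightarrow b).
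\end{equation}
For the types $0$ and $-$ we define
\[
\phi_{x,s}(n)=\frac{(-s/q)^n}{\rho_n}\,G\Big(\frac{qzx}{s},\frac{qz}{xs};\frac p{s^2};\frac q{z\ka_n}\Big),\qquad \rho_n=(qz^{\pm1}/\ka_n)_\infty^{1/2}>0.
\]
For type $0$ we put $v_{x,s}=\phi_{x,s}$. The function $\phi_{x,s}$ is invariant under $x\leftrightarrow x^{-1}$ and $z\leftrightarrow z^{-1}$. For $x\in\Om$ its complex conjugate is $\phi_{x,\bar s}$. Locally uniformly in $x,s$,
\begin{equation}\label{eq:left}
\phi_{x,s}(n)=(-s/q)^n\big((p/s^2)_\infty+O(p^{|n|})\big),\qquad n\to-\infty.
\end{equation}

The substitution $f(n)=h_nU_n$, with $h_n=(-z)^n(q/z\ka_n)_\infty/\rho_n$, turns \eqref{eq:rec} into
\begin{equation}\label{eq:gauge}
(1-qz\ka_n)U_{n+1}+[s]\ka_nU_n+(1-\ka_n/qz)U_{n-1}=[x]U_n.
\end{equation}
Comparing powers of $\ka_n$ shows that $\phi_{x,s}$ solves \eqref{eq:rec} for $n\ll0$. In terms of $\hat\phi(n)=\rho_n\phi_{x,s}(n)$ this says
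\begin{equation}\label{eq:hat}
q\ka_n\hat\phi(n+1)+[s]\ka_n\hat\phi(n)+q^{-1}\ka_n(1-qz/\ka_n)(1-q/z\ka_n)\hat\phi(n-1)=[x]\hat\phi(n).
\end{equation}
By analyticity in $\ka_n$ the last identity holds for all $n\in\Z$. So $\phi_{x,s}$ solves \eqref{eq:rec}, except at $n=0$ for type $-$. In the same way, for the types $+$ and $0$ and $0<|x|<q^{-1}$,
\[
\psi_x(n)=x^n\,\frac{G(qzxs,qzx/s;px^2;q\ka_n/z)}{(px^2)_\infty\,(qz^{\pm1}\ka_n)_\infty^{1/2}}
\]
solves \eqref{eq:rec}, except at $n=0$ for type $+$. It behaves like $x^n(1+O(p^n))$ as $n\to\infty$.

The Wronskian $W_n(f,g)=a_n\big(f(n+1)g(n)-f(n)g(n+1)\big)$ is a constant $W(f,g)$ when $f,g$ solve the same equation. Since $a_n=q\ka_n(1+O(p^{|n|}))$ as $n\to-\infty$, \eqref{eq:left} gives, for any $x,x'$,
\begin{equation}\label{eq:Wlimit}
\lim_{n\to-\infty}W_n(\phi_{x,s},\phi_{x',1/s})=\ep(s^{-1}-s)(ps^{\pm2})_\infty,\qquad
\lim_{n\to-\infty}W_n(\phi_{x,s},\phi_{x',s})=0\quad\text{if }|s|>q.
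\end{equation}
Put $\Theta=(\theta(q\ep z)\theta(q\ep/z))^{1/2}$ for type $0$, and define
\[
d_s(x)=\begin{cases}
(q^ks^{\pm1}x)_\infty/(p,q^{2k})_\infty^{1/2},&\text{type }+,\\
(qz^{\pm1}x/s)_\infty\,\theta(\ep sx)/\Theta,&\text{type }0,\\
-q^{-k}s\,(q^kx^{\pm1}/s)_\infty/(p,q^{2k})_\infty^{1/2},&\text{type }-.
\end{cases}
\]

\begin{lemma}\label{lem:c}
For the types $+$ and $0$,
\begin{equation}\label{eq:cexp}
v_{x,s}=\frac{d_s(x)}{(x^2)_\infty}\psi_{1/x}+\frac{d_s(1/x)}{(x^{-2})_\infty}\psi_x,\qquad x\in\T\setminus\{\pm1\},
\end{equation}
and $W(v_{x,s},\psi_x)=d_s(x)/\big(x(px^2)_\infty\big)$ for $0<|x|<q^{-1}$. For type $-$ we have $W(\phi_{x,s},v_{x,s})=d_s(x)$, and for $s^2\notin p^\Z$,
\begin{equation}\label{eq:vphi}
v_{x,s}=\frac{(q^ksx^{\pm1})_\infty}{(p,q^{2k})_\infty^{1/2}\,\theta(s^2)}\,\phi_{x,s}+(s\leftrightarrow s^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:cexp} it suffices to compare both sides as $n\to\infty$. For type $+$ the asymptotics come from the poles $\zeta=x^{\pm1}$ of \eqref{eq:gf}. For type $0$ they come from \eqref{eq:connection}, \eqref{eq:theta} and $\rho_n=\Theta(q\ep)^{-n}q^{-n(n-1)}(1+O(p^n))$. The Wronskian follows from $W(\psi_{1/x},\psi_x)=x^{-1}-x$ and analytic continuation.

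For type $-$, \eqref{eq:hat} at $n=0$ gives
\[
W(\phi_{x,s},v_{x,s})=([x]-[s]\ka_0)\phi_{x,s}(0)-a_{-1}\phi_{x,s}(-1)=q\ka_0\hat\phi(1)/\rho_0.
\]
This equals $d_s(x)$, because $q/z\ka_1=1$. Now \eqref{eq:vphi} follows from \eqref{eq:Wlimit}.
\end{proof}

The next lemma moves the action of $K^{-1}$ to the parameters.
\begin{lemma}\label{lem:contiguous}
For $\de'=\pm1$ and $x^2\ne1$,
\[
\pi(K^{-1})v_{x,s}=\sum_{\de=\pm1}\frac{g_{\de'}(x^\de,s)}{1-x^{2\de}}\,v_{q^\de x,\,q^{\de'}s},
\]
where
\[
\begin{aligned}
&\text{type }+:&&g_{\pm1}(x,s)=q^{-k/2}(1-q^kxs^{\pm1}),\\
&\text{type }-:&&g_{\pm1}(x,s)=q^{-k/2}xs^{\mp1}(1-q^kxs^{\pm1}),\\
&\text{type }0:&&g_1(x,s)=-\ep^{1/2}xs,\qquad g_{-1}(x,s)=\ep^{-1/2}(1-qzx/s)(1-qx/zs).
\end{aligned}
\]
\end{lemma}
\begin{proof}
For type $+$ and $\de'=1$ this is \cite[Lemma 3.1]{G1}. By \eqref{eq:gf} it amounts to
\[
\frac{(1-ax)(1-x\zeta)}{1-x^2}+\frac{(1-a/x)(1-\zeta/x)}{1-x^{-2}}=1-a\zeta,\qquad a=q^ks.
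\]
The case $\de'=-1$ follows from the symmetry $s\leftrightarrow s^{-1}$. For $Q_n$ these are rational identities in $q$ and $q^k$, and replacing $q$ by $q^{-1}$ gives type $-$. For type $0$ the cases $\de'=1$ and $\de'=-1$ are, respectively,
\begin{align*}
p^{-1}(a-b)\zeta\,G(a,b;c;\zeta)&=G(a,b/p;c/p;\zeta)-G(a/p,b;c/p;\zeta),\\
G(a,b;c;\zeta)&=\frac{(1-a)(c-b)}{a-b}\,G(pa,b;pc;\zeta)+(a\leftrightarrow b).
\end{align*}
Both are verified by dividing by $(\zeta)_\infty$ and comparing coefficients of $\zeta^m$.
\end{proof}

\subsection{Boundary conditions and spectral decomposition}
Let $s\in\Om$. For the types $0$ and $-$ and $\be\in\R^2\setminus\{0\}$ put
\begin{equation}\label{eq:beta}
\phi^\be_{x,s}=\be_1\frac{\phi_{x,s}+\phi_{x,1/s}}2+\be_2\frac{\phi_{x,s}-\phi_{x,1/s}}{s-s^{-1}},
\end{equation}
taking the limit if $s=\pm1$. This function is invariant under $s\leftrightarrow s^{-1}$, and it is real for $x\in\Om$. Let $d_s^\be$ be the same combination of $d_s$ and $d_{1/s}$.

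We call $\be$ \emph{pure} if it is proportional to $(2,s'-1/s')$ with $s'\in\{s,s^{-1}\}$, so that $\phi^\be_{x,s}$ is a multiple of $\phi_{x,s'}$. This forces $s$ to be real. For $s\in\Om_0$ every $\be$ is called \emph{admissible}. For $s\notin\Om_0$ only the pure $\be$ with $|s'|\ge q^{-1}$ are admissible. For type $+$ the label $\be$ is void and $d_s^\be=d_s$. Finally, $v^\be_{x,s}=\phi^\be_{x,s}$ for type $0$, and $v^\be_{x,s}=v_{x,s}$ for the types $\pm$.

For the types $+$ and $0$ define the measure $\mu_{s,\be}$ by
\begin{equation}\label{eq:mu}
\int f\,d\mu_{s,\be}=\frac1{4\pi i}\int_\T f(x)w(x)\frac{dx}x+\sum_{\substack{0<|x|<1\\ d_s^\be(x)=0}}\frac{f(x)}{\|v^\be_{x,s}\|^2},\qquad w(x)=\frac{(x^{\pm2})_\infty}{d_s^\be(x)\,d_s^\be(1/x)}.
\end{equation}
For type $-$ there is no integral, and the sum runs over all zeros of $d_s^\be$ modulo $x\leftrightarrow x^{-1}$.

\begin{proposition}\label{prop:spectral}
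The operator $\pi(J_s)$ is essentially self-adjoint if and only if $\pi$ has type $+$ or $s\notin\Om_0$. Its self-adjoint extensions $J_{s,\be}$ correspond bijectively to the admissible $\be$ up to scaling. The map $f\mapsto\sum_nf(n)v^\be_{x,s}(n)$ extends from $F_0$ to a unitary operator $H\to L^2(\mu_{s,\be})$ that turns $J_{s,\be}$ into multiplication by $[x]$. For $\mu_{s,\be}$-almost every $x$, the function $v^\be_{x,s}(n)$ is bounded for $n\ge0$ and decays exponentially as $n\to-\infty$.
\end{proposition}
\begin{proof}
We use Weyl's theory for Jacobi operators \cite[Ch.~2]{T}. The coefficients are bounded at $+\infty$, so only the end $-\infty$ can need a boundary condition.

Let $|s|\ge q^{-1}$. By \eqref{eq:left}, $\phi_{x,s}$ is square summable at $-\infty$ and $a_n\phi_{x,s}(n)$ is bounded there. A solution $f$ with $W(f,\phi_{x,s})\neq0$ therefore cannot tend to $0$. This is the limit point case.

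Let $s\in\Om_0$. All $\phi^\be_{x,s}$ decay exponentially at $-\infty$, and \eqref{eq:Wlimit} gives
\[
\lim_{n\to-\infty}W_n(\phi^\be_{x,s},\phi^{\be'}_{x',s})=\ep(ps^{\pm2})_\infty(\be_1\be_2'-\be_2\be_1').
\]
Both facts extend to $s=\pm1$ by the maximum principle in $s$. So we are in the limit circle case. The self-adjoint extensions are given by the conditions $\lim_{n\to-\infty}W_n(f,\phi^\be_{1,s})=0$, and $\phi^\be_{x,s}$ satisfies this condition for every $x$.

By Lemma \ref{lem:c}, for $m\le n$ and $|x|<1$ the kernel of $([x]-J_{s,\be})^{-1}$ is
\begin{equation}\label{eq:green}
\frac{x(px^2)_\infty\,v^\be_{x,s}(m)\,\psi_x(n)}{d_s^\be(x)}\quad(\text{types }+,0),\qquad
\frac{\phi^\be_{x,s}(m)\,v_{x,s}(n)}{d_s^\be(x)}\quad(\text{type }-).
\end{equation}
For type $-$ it is meromorphic in $[x]\in\C$, so the spectrum consists of simple eigenvalues at the zeros of $d_s^\be$. For the other types the same is true outside $[-2,2]$.

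For these other types and $x\in\T\setminus\{\pm1\}$, we have $d_s^\be(x)\ne0$, by \eqref{eq:cexp} and because $v^\be_{x,s}$ is real and nonzero. Thus \eqref{eq:green} has continuous boundary values on $(-2,2)$. By \eqref{eq:cexp} its jump is $w(x)v^\be_{x,s}(m)v^\be_{x,s}(n)/(x^{-1}-x)$, and Stone's formula gives the integral in \eqref{eq:mu}. The points $\pm2$ are not eigenvalues: $\psi_{\pm1}$ is bounded and does not tend to $0$, so by the Wronskian no nonzero solution tends to $0$.

Hence the transform is isometric and intertwines the operators. Its range is invariant under multiplication by bounded functions, and the images of the $e_n$ have no common zero, so it is surjective. The last assertion follows from \eqref{eq:cexp} and \eqref{eq:left}. Here we use that at a mass point $v^\be_{x,s}$ is proportional to $\psi_x$ (types $+,0$) or to $\phi^\be_{x,s}$ (type $-$).
\end{proof}

\begin{lemma}\label{lem:lattice}
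Let $\pi$ have type $0$ or $-$, and let $\be$ be admissible.
\begin{enumerate}[(i)]
\item If $\phi^\be_{x,s}=\phi_{x,s}$, so that $s$ is real and $|s|>q$, then the mass points of $\mu_{s,\be}$ are
\[
\{sq^{-k-2m}\mid m\in\N\}\ \ (\text{type }-),\qquad \{x\in\ep sp^\Z\cup qz^{\pm1}s^{-1}p^\N\mid |x|>1\}\ \ (\text{type }0).
\]
\item If $\be$ is not pure and $|x|$ is large enough, then $x$ and $x/p$ are not both mass points.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is read off from $d_s$. In (ii) we have $s\in\Om_0$, and we pass to the reciprocal variable, so that $x$ is small. We have $d_s(px)=r_s(x)d_s(x)$ with
\[
r_s(x)=\frac{-1}{\ep sx(1-qzx/s)(1-qx/zs)}\ \ (\text{type }0),\qquad r_s(x)=\frac{1-q^{k-2}/xs}{1-q^kx/s}\ \ (\text{type }-).
\]
In both cases $xr_s(x)\to C/s$ as $x\to0$, locally uniformly in $s$, with a constant $C\ne0$.

Let $s^2\ne1$. Then $d_s^\be=\alpha d_s+\alpha'd_{1/s}$ with $\alpha\alpha'\neq0$, and $r_s(x)\ne r_{1/s}(x)$ for small $x$. So $d_s^\be(x)=d_s^\be(px)=0$ implies $d_s(x)=d_{1/s}(x)=0$. By Lemma \ref{lem:c}, a nonzero solution would then have zero Wronskian with both members of the basis $\phi_{x,s},\phi_{x,1/s}$, which is impossible.

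For $s=\pm1$ we have $d_s^\be=\be_1d_s+\be_2\partial_sd_s$ with $\be_2\ne0$, and $\partial_sr_s(x)\neq0$ for small $x$. The same argument applies with the basis $\phi_{x,s},\partial_s\phi_{x,s}$.
\end{proof}

\begin{remark}\label{rem:weights}
For type $+$, and for type $0$ in the situation of Lemma \ref{lem:lattice}(i), the weight in \eqref{eq:mu} is, respectively,
\[
w(x)=\frac{(p,q^{2k},x^{\pm2})_\infty}{(q^ks^{\pm1}x^{\pm1})_\infty},\qquad
w(x)=\frac{\Theta^2\,(x^{\pm2})_\infty}{(qz^{\pm1}x^{\pm1}/s)_\infty\,\theta(\ep sx)\,\theta(\ep s/x)}.
\]
The masses are residues of \eqref{eq:green}. For the types $+$ and $0$, the mass at $x_0$ with $|x_0|>1$ and $x_0^2\notin p^\Z$ is the residue of $w(x)/x$ at $x_0$. For type $-$ in Lemma \ref{lem:lattice}(i), the mass at $sq^{-k-2m}$ is
\[
\frac{(1-q^{2k}p^{2m}/s^2)\,(q^{2k})_m\,(p^{m+1}/s^2)_\infty}{(p)_m\,(q^{2k}p^m/s^2)_\infty}\,s^{-2m}p^{m^2},
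\]
in agreement with \cite{AI,G1,GW}.
\end{remark}

\section{Eigenfunctions of two twisted primitive elements: Askey-Wilson functions}\label{sec:two}
Let $\wt v_{y,t}=Rv^\vee_{y,t}$, where $v^\vee$ is the eigenfunction for $\pi^\vee$. By \eqref{eq:mirror}, $\pi(\wt J_{t,1})\wt v_{y,t}=[y]\wt v_{y,t}$.

The difference equations need the overlap of $v_{x,s}$ and $\wt v_{y,t}$ also off the spectrum, where the defining sum may diverge. We therefore write
\[
\Sigma_u(f)=\sum_{n\ge0}f(n)u^n+\sum_{n<0}f(n)u^n,
\]
where $f=0$ outside $I$ and each of the two series is continued meromorphically to $u\in\C^\times$. Section \ref{sec:sums} shows that this is possible for all functions that we use. If $f$ decays exponentially, then $\Sigma_u(f)$ is the ordinary sum for $u$ near $\T$.

\begin{Definition}
For $x,s,y,t\in\C^\times$ we put $\Phi_\pi(x,s;y,t;u)=\Sigma_u(v_{x,s}\wt v_{y,t})$.
\end{Definition}
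For each fixed $(x,s,y,t)$ this is a meromorphic function of $u$. By Section \ref{sec:sums} it is also jointly meromorphic in all five variables. Replacing $n$ by $-n$ gives the duality
\begin{equation}\label{eq:duality}
\Phi_\pi(x,s;y,t;u)=\Phi_{\pi^\vee}(y,t;x,s;1/u).
\end{equation}

\begin{proposition}\label{prop:AW}
For type $+$ and type $0$, respectively, we have the identities of meromorphic functions
\begin{align}
\Phi_\pi(x,s;y,t;u)&=\frac{\mathcal W(x,y;qu/t,\,qut,\,q^ks,\,q^k/s,\,q^{k-1}/u)}{(q^{2k},\,qut^{\pm1}x^{\pm1})_\infty},\label{eq:plus}\\
\Phi_\pi(x,s;y,t;u)&=\frac{(p)_\infty\,\theta(q\ep us/t)}{\Theta\,(qux^{\pm1}/t,\,qy^{\pm1}/us)_\infty}\,\mathcal W\Big(x,y;\frac{qz}s,\frac{qu}t,\frac q{zs},\frac q{tu},\frac1{uz}\Big).\label{eq:zero}
\end{align}
Type $-$ follows from \eqref{eq:plus} and \eqref{eq:duality}.
\end{proposition}
The proof is in Section \ref{sec:evaluation}. Formula \eqref{eq:zero} is of the kind obtained in \cite{KS1,KR,St}. At $y=tq^{-k-2m}$, formula \eqref{eq:plus} reduces to the multiple of an Askey-Wilson polynomial found in \cite{R} and \cite[Lemma 4.6]{G1}:
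\begin{equation}\label{eq:pol}
\Phi_\pi=\frac{(-t^2)^m(p/t^2)_m}{q^{m(m+1)}(q^{2k})_m}\,\frac{(q^{k+1}us^{\pm1}/t)_\infty}{(qux^{\pm1}/t)_\infty}\rphis{4}{3}{p^{-m},\,q^{2k}p^m/t^2,\,qux^{\pm1}/t}{p/t^2,\,q^{k+1}us^{\pm1}/t}{p}.
\end{equation}

\section{Multivariate eigenfunctions}\label{sec:multi}
Let $\pi_1,\ldots,\pi_N$ be representations of arbitrary types, and let $H=H_1\tensor\cdots\tensor H_N$. We write $\bx=(x_1,\ldots,x_N)$, $\by=(y_1,\ldots,y_N)$, $x_{N+1}=s$, $y_0=t$ and $|\bn|=n_1+\cdots+n_N$. The $j$-th factor of a product always refers to $\pi_j$.

\subsection{Coproducts of twisted primitive elements}
Let $\sfJ_j$ be the action of $\De^{N-j}(J_s)$ on $H_j\tensor\cdots\tensor H_N$. Let $\wt\sfJ_j$ be the action of $\De^{j-1}(\wt J_{t,u})$ on $H_1\tensor\cdots\tensor H_j$. Both have domain $F_0$, and we also regard them as operators on $H$. By \eqref{eq:coproduct},
\begin{equation}\label{eq:recursion}
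\sfJ_j=(X_++X_-)\tensor1+K^2\tensor\sfJ_{j+1},\qquad\sfJ_{N+1}=[s].
\end{equation}
Thus $\sfJ_j$ acts as $\pi_j(J_{x_{j+1}})$ on eigenfunctions of $\sfJ_{j+1}$ with eigenvalue $[x_{j+1}]$.

By \eqref{eq:coproduct} and \eqref{eq:mirror}, conjugating by $M_uR$ in each factor and reversing the order of the factors turns $\wt\sfJ_j$ into the operator $\sfJ_{N+1-j}$ for $\pi_N^\vee\tensor\cdots\tensor\pi_1^\vee$, with $t$ in place of $s$. We call this the \emph{mirror symmetry}. It follows that
\[
v_\bx(\bn)=\prod_{j=1}^Nv_{x_j,x_{j+1}}(n_j),\qquad \wt v_\by(\bn)=\prod_{j=1}^N\wt v_{y_j,y_{j-1}}(n_j)
\]
satisfy, for all complex values of the variables and with $(M_uf)(\bn)=u^{|\bn|}f(\bn)$,
\begin{equation}\label{eq:eigen}
\sfJ_jv_\bx=[x_j]v_\bx,\qquad\wt\sfJ_jM_u\wt v_\by=[y_j]M_u\wt v_\by.
\end{equation}

\subsection{Self-adjoint extensions}
In this subsection $s\in\Om$.
\begin{Definition}
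A \emph{nested extension} of $(\sfJ_j)$ is a family of self-adjoint extensions $A_j$ of $\sfJ_j$ on $H_j\tensor\cdots\tensor H_N$, $1\le j\le N$, whose spectral projections commute as operators on $H$. A \emph{boundary system} $\bbe$ is a family of Borel functions $\be^j$ of $([x_{j+1}],\ldots,[x_N])$ such that $\be^j$ is admissible for $\pi_j(J_{x_{j+1}})$.
\end{Definition}
To a boundary system we attach
\[
v_\bx^{\bbe}(\bn)=\prod_{j=1}^Nv^{\be^j}_{x_j,x_{j+1}}(n_j),\qquad d\mu(\bx)=d\mu_{x_2,\be^1}(x_1)\,d\mu_{x_3,\be^2}(x_2)\cdots d\mu_{s,\be^N}(x_N),
\]
where $x_1$ is integrated first.

\begin{proposition}\label{prop:nested}
For every boundary system, $(\La f)(\bx)=\sum_\bn f(\bn)v^{\bbe}_\bx(\bn)$ extends to a unitary operator $\La:H\to L^2(\mu)$, and the operators $A_j=\La^{-1}[x_j]\La$ form a nested extension. Every nested extension arises in this way, and $\bbe$ is unique up to scaling and null sets.
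\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=1$ being Proposition \ref{prop:spectral}. Fix a nested extension $A_2,\ldots,A_N$ for the last $N-1$ factors, with data $\La',\mu'$ and variables $\bx'=(x_2,\ldots,x_N)$. Identify $H$ with $L^2(\mu';H_1)$ by means of $1\tensor\La'$. By \eqref{eq:recursion},
\begin{equation}\label{eq:fibre}
\big(\sfJ_1(e_n\tensor f')\big)(\bx')=(\La'f')(\bx')\,\pi_1(J_{x_2})e_n,\qquad f'\in F_0.
\end{equation}

The spectral projections of $A_2,\ldots,A_N$ generate the algebra $L^\infty(\mu')$ of scalar multiplication operators. So a self-adjoint operator $A_1$ commutes with them if and only if it is a direct integral of a measurable field of self-adjoint operators $A(\bx')$ on $H_1$, see \cite[\S XIII.16]{RS}. The countably many functions $\La'e_{\bn'}$ have no common zero. Hence, by \eqref{eq:fibre}, $A_1$ extends $\sfJ_1$ if and only if $A(\bx')$ extends $\pi_1(J_{x_2})$ almost everywhere. This means $A(\bx')=J_{x_2,\be}$ for an admissible $\be=\be(\bx')$.

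The resolvent kernel \eqref{eq:green} at a fixed non-real point depends continuously on the admissible pair $(s,\be)$, and it determines $\be$ up to scaling. So the field is measurable if and only if $\be$ can be chosen to be a Borel function. Applying the unitary operator of Proposition \ref{prop:spectral} in each fibre now gives $\La$.
\end{proof}

The difference operators below multiply $x_j$ by $p^{\pm1}$ while keeping $x_{j+1},\ldots,x_N$ fixed. To restrict such an operator to an unbounded discrete spectrum, that spectrum has to contain a $q$-lattice. We therefore call a nested extension \emph{geometric} if the following holds for each $\pi_j$ of type $0$ or $-$: for almost all $(x_{j+1},\ldots,x_N)$, the mass points of $\mu_{x_{j+1},\be^j}$ contain a sequence $x_0p^{-m}$, $m\in\N$.

Suppose that the product is regular, and that either $s$ is real with $|s|>q$ or the word is $+\cdots+$. The \emph{standard system} is then defined by $\phi^{\be^j}_{x_j,x_{j+1}}=\phi_{x_j,x_{j+1}}$ for every factor not of type $+$. Here the mass points of a factor of type $-$ are represented as $x_j=x_{j+1}q^{-k_j-2m_j}$, $m_j\in\N$. A factor not of type $+$ is followed only by factors of type $-$. Its parameter $x_{j+1}$ is therefore real with
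\begin{equation}\label{eq:growth}
|x_{j+1}|\ge|s|>q,
\end{equation}
so the standard system is admissible. For this system $v_\bx^{\bbe}=v_\bx$, and $\mu$ is given by Lemma \ref{lem:lattice}(i) and Remark \ref{rem:weights}.

\begin{proposition}\label{prop:sharp}
If the word is $+\cdots+$, then all $\sfJ_j$ are essentially self-adjoint. For any other word the following hold.
\begin{enumerate}[(i)]
\item All $\sfJ_j$ are essentially self-adjoint if and only if the product is regular and $s\notin\Om_0$.
\item A geometric nested extension exists if and only if the product is regular and $s$ is real.
\end{enumerate}
\end{proposition}
\begin{proof}
For the word $+\cdots+$ the operators are bounded. In general, suppose that $\sfJ_{j+1},\ldots,\sfJ_N$ are essentially self-adjoint, and let $\La',\mu'$ belong to their closures. We claim that $\sfJ_j$ is essentially self-adjoint if and only if
\begin{equation}\label{eq:criterion}
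\pi_j\text{ has type }+\qquad\text{or}\qquad x_{j+1}\notin\Om_0\ \ \mu'\text{-almost everywhere}.
\end{equation}
If \eqref{eq:criterion} fails, Proposition \ref{prop:nested} provides more than one self-adjoint extension.

Assume \eqref{eq:criterion}, and let $g\in L^2(\mu';H_j)$ be orthogonal to the range of $\sfJ_j\pm i$. By \eqref{eq:fibre},
\[
\int(\La'f')(\bx')\,\big\langle(\pi_j(J_{x_{j+1}})\pm i)e_n,g(\bx')\big\rangle\,d\mu'(\bx')=0,\qquad f'\in F_0.
\]
The inner product has the form $g_1+[x_{j+1}]g_2$ with $g_1,g_2\in L^2(\mu')$. Since $\La'F_0$ is a core for multiplication by $[x_{j+1}]$, it vanishes almost everywhere. So $g(\bx')$ lies in a deficiency space of $\pi_j(J_{x_{j+1}})$, which is zero by Proposition \ref{prop:spectral}. This proves the claim.

A product fails to be regular exactly when there is a $j<N$ with $\pi_j$ not of type $+$ and $\pi_{j+1}$ not of type $-$. For every nested extension, the set where $x_{j+1}\in\T\setminus\{\pm1\}$ then has positive measure. On this set $x_{j+1}\in\Om_0$, so \eqref{eq:criterion} fails. Moreover no $\be$ is pure there, so by Lemma \ref{lem:lattice}(ii) the extension is not geometric. Hence regularity is necessary in both (i) and (ii).

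For a regular word other than $+\cdots+$, the factor $\pi_N$ is not of type $+$. Proposition \ref{prop:spectral} and Lemma \ref{lem:lattice}(ii) then show that the conditions on $s$ are necessary.

Conversely, let the product be regular and $s$ real, where we may assume $|s|\ge1$. The standard system is geometric by Lemma \ref{lem:lattice}(i). If $|s|\ge q^{-1}$, then \eqref{eq:growth} gives \eqref{eq:criterion} successively for $j=N,\ldots,1$.
\end{proof}

\subsection{Difference operators}
Let $g^{(i)}_{\pm1}$ be the functions of Lemma \ref{lem:contiguous} for $\pi_i$. For $\de_{j+1}=\pm1$ define an operator on functions of $x_1,\ldots,x_{j+1}$ by
\[
(\mathcal D_j^{\de_{j+1}}f)(x_1,\ldots,x_{j+1})=\sum_{\de_1,\ldots,\de_j=\pm1}\ \prod_{i=1}^j\frac{g^{(i)}_{\de_{i+1}}(x_i^{\de_i},x_{i+1})}{1-x_i^{2\de_i}}\ f(q^{\de_1}x_1,\ldots,q^{\de_{j+1}}x_{j+1}).
\]
In the composition of $\mathcal D_j^{1}$ and $\mathcal D_j^{-1}$ (the superscript is a label) the shifts of $x_{j+1}$ cancel. So we can write
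\begin{equation}\label{eq:L}
\mathcal L_j=\mathcal D_j^{1}\mathcal D_j^{-1}=\sum_{\bnu\in\{-1,0,1\}^j}V^{(j)}_{\bnu}(\bx)\,\mathcal T_{\bnu},
\end{equation}
where $\mathcal T_{\bnu}$ replaces $x_i$ by $p^{\nu_i}x_i$ for $i\le j$. This defines the rational functions $V^{(j)}_{\bnu}$.

\begin{lemma}\label{lem:K}
The action of $\De^{j-1}(K^{-2})$ on the first $j$ factors of $v_\bx$ equals $\mathcal L_jv_\bx$.
\end{lemma}
\begin{proof}
Let $f$ be the product of the first $j$ factors of $v_\bx$, and fix $\de_{j+1}$. Apply Lemma \ref{lem:contiguous} successively to the factors $i=j,\ldots,1$, each time with $\de'=\de_{i+1}$. This gives $(K^{-1})^{\tensor j}f=\mathcal D_j^{\de_{j+1}}f$. Operators in $\bn$ commute with operators in $\bx$, so $(K^{-2})^{\tensor j}f=\mathcal L_jf$. The remaining factors of $v_\bx$ do not depend on $x_1,\ldots,x_j$.
\end{proof}

\section{Multivariate Askey-Wilson functions}\label{sec:main}
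Let $s,t\in\Om$ and $u\in\T$. By the mirror symmetry, the definitions and results of Section \ref{sec:multi} carry over to $(\wt\sfJ_j)$. A nested extension of this family is given by a boundary system $\wt{\bbe}$, with eigenfunctions $M_u\wt v_\by^{\wt{\bbe}}$ and a measure $\wt\mu$. It is diagonalized by $\wt\La M_u^{-1}$, where $(\wt\La f)(\by)=\sum_\bn f(\bn)\wt v^{\wt{\bbe}}_\by(\bn)$.

Fix arbitrary nested extensions of both families. The change of base between them is
\[
\mathcal F=\La M_u\wt\La^{-1}:L^2(\wt\mu)\to L^2(\mu).
\]

\begin{theorem}\label{thm:unitary}
For $\bx$ outside a $\mu$-null set and $\by$ outside a $\wt\mu$-null set, the sum
\[
P(\bx,\by)=\sum_\bn v^{\bbe}_\bx(\bn)\,\wt v^{\wt{\bbe}}_\by(\bn)\,u^{|\bn|}
\]
converges absolutely. The operator $\mathcal F$ is unitary, and on dense subspaces
\[
(\mathcal Fg)(\bx)=\int P(\bx,\by)g(\by)\,d\wt\mu(\by),\qquad(\mathcal F^{-1}f)(\by)=\int\overline{P(\bx,\by)}f(\bx)\,d\mu(\bx).
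\]
\end{theorem}
\begin{proof}
Unitarity follows from Proposition \ref{prop:nested}. Let $\omega(n)=1$ for $n\ge0$ and $\omega(n)=n^{-2}$ for $n<0$, and put $\omega(\bn)=\prod_j\omega(n_j)$. By Proposition \ref{prop:spectral} and its mirror, outside null sets
\[
|v^{\bbe}_\bx(\bn)|\le C(\bx)\,\omega(\bn),\qquad|\wt v^{\wt{\bbe}}_\by(\bn)|\le\wt C(\by)\,\omega(-\bn),
\]
with finite measurable functions $C,\wt C$. Absolute convergence follows from $\sum_\bn\omega(\bn)\omega(-\bn)<\infty$.

The functions $g\in L^2(\wt\mu)$ with $\int\wt C|g|\,d\wt\mu<\infty$ are dense. For such $g$ the function $f=M_u\wt\La^{-1}g$ is given by
\[
f(\bn)=u^{|\bn|}\int\wt v^{\wt{\bbe}}_\by(\bn)g(\by)\,d\wt\mu(\by)=O(\omega(-\bn)).
\]
The transforms of the finite truncations of $f$ converge to $\La f$ in $L^2(\mu)$. They also converge almost everywhere to $\sum_\bn f(\bn)v^{\bbe}_\bx(\bn)$, so the two limits agree. Fubini's theorem now gives the formula for $\mathcal F$. The inverse is treated in the same way, using that $v^{\bbe}_\bx$ and $\wt v^{\wt{\bbe}}_\by$ are real.
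\end{proof}

Next we identify the kernel. The \emph{multivariate Askey-Wilson function} of the tensor product is
\[
\Phi(\bx,\by)=\prod_{j=1}^N\Phi_{\pi_j}(x_j,x_{j+1};y_j,y_{j-1};u),
\]
with factors given by Proposition \ref{prop:AW}. It is a nested product of the kind studied in \cite{GI,G2}.

\begin{theorem}\label{thm:kernel}
We have $P(\bx,\by)=\prod_{j=1}^NP_j$. Here $P_j=\Phi_{\pi_j}(x_j,x_{j+1};y_j,y_{j-1};u)$ if $\pi_j$ has type $\pm$, and for type $0$
\[
P_j=\sum_{\de,\de'=\pm1}\Big(\frac{\be^j_1}2+\frac{\de\,\be^j_2}{x_{j+1}-x_{j+1}^{-1}}\Big)\Big(\frac{\wt\be^j_1}2+\frac{\de'\,\wt\be^j_2}{y_{j-1}-y_{j-1}^{-1}}\Big)\Phi_{\pi_j}(x_j,x_{j+1}^\de;y_j,y_{j-1}^{\de'};u).
\]
Each $P_j$ is first formed as a meromorphic function of $u$, taking limits if $x_{j+1}^2=1$ or $y_{j-1}^2=1$, and it is holomorphic on $\T$. Thus $P$ is a linear combination of values of $\Phi$ at points obtained by inverting some of the variables. If no factor has type $0$, or if both systems are standard, then $P=\Phi$.
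\end{theorem}
\begin{proof}
The sum defining $P$ is a product of $N$ univariate sums. By Proposition \ref{prop:spectral} and its mirror, their terms decay exponentially in both directions, so they agree with $\Sigma_u$ near $\T$. Now insert \eqref{eq:beta} in the factors of type $0$. For the statement about inversions, note that the $j$-th factor of $\Phi$ is invariant under $x_j\leftrightarrow x_j^{-1}$ and $y_j\leftrightarrow y_j^{-1}$.
\end{proof}

With $V^{(j)}_{\bnu}$ as in \eqref{eq:L}, define
\[
\mathcal A_j=\sum_{\bnu\in\{-1,0,1\}^j}B_{\nu_1}(x_1)V^{(j)}_{\bnu}(\bx)\,\mathcal T_{\bnu}+\frac{[u][x_{j+1}]}{[q]},
\]
where $B_{\pm1}(x)=[t]-[qx^{\pm1}/u]$ and $B_0(x)=[t]-[u][x]/[q]$. Let $\mathcal A_j^\vee$ be the same operator for $\pi_N^\vee\tensor\cdots\tensor\pi_1^\vee$, with $(s,t,u)$ replaced by $(t,s,1/u)$, acting in the variables $(y_N,\ldots,y_1)$.

\begin{theorem}\label{thm:difference}
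For every tensor product and $j=1,\ldots,N$,
\[
\mathcal A_j\Phi(\bx,\by)=[y_j]\,\Phi(\bx,\by),\qquad\mathcal A_j^\vee\Phi(\bx,\by)=[x_{N+1-j}]\,\Phi(\bx,\by).
\]
These hold as identities of meromorphic functions of $u$, at all complex $\bx,\by,s,t$ for which the denominators in \eqref{eq:L} and its mirror do not vanish.
\end{theorem}
\begin{proof}
Apply $\De^{j-1}$ to \eqref{eq:JinK}, with $(s,u)$ replaced by $(x_{j+1},1/u)$. On the first $j$ factors of $v_\bx$, the element $\De^{j-1}(J_{x_{j+1}})$ has eigenvalue $[x_1]$, by \eqref{eq:eigen} for $j$ factors. Lemma \ref{lem:K} then gives
\[
\De^{j-1}(\wt J_{t,1/u})v_\bx=\Big([t]\mathcal L_j-\gamma_{1/u}[x_1]\mathcal L_j-\gamma_u\,\mathcal L_j\circ[x_1]+\frac{[u][x_{j+1}]}{[q]}\Big)v_\bx.
\]
The right-hand side is $\mathcal A_jv_\bx$, because $[t]-\gamma_{1/u}[x]-\gamma_u[p^\nu x]=B_\nu(x)$.

Multiply by $\wt v_\by$ and apply $\Sigma_u$ in each of $n_1,\ldots,n_N$. This is legitimate, since all functions involved are finite sums of products of univariate functions. By \eqref{eq:parts} and \eqref{eq:coproduct}, the operator $\De^{j-1}(\wt J_{t,1/u})$ on $v_\bx$ can be replaced by $\De^{j-1}(\wt J_{t,1})$ on $\wt v_\by$. There it has eigenvalue $[y_j]$. This proves the first equation, and the second follows from \eqref{eq:duality}.
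\end{proof}

Finally, we determine when the transform is canonical and when it lives on $q$-lattices.

\begin{theorem}\label{thm:sharp}
In the following statements, omit the condition on $s$ if the word is $+\cdots+$, and the condition on $t$ if it is $-\cdots-$.
\begin{enumerate}[(i)]
\item The $2N$ operators $\sfJ_j,\wt\sfJ_j$ are all essentially self-adjoint if and only if the product is regular and $s,t\notin\Om_0$.
\item Both families have geometric nested extensions if and only if the product is regular and $s,t$ are real.
\item Let the product be regular, and let $s,t$ be real with $|s|,|t|>q$. For the standard systems, $\mathcal F$ is a unitary transform whose kernel is the bispectral function $\Phi$. The measures $\mu$ and $\wt\mu$ are iterated from those in Remark \ref{rem:weights}.
\end{enumerate}
\end{theorem}
\begin{proof}
The mirror symmetry preserves regularity and exchanges the words $+\cdots+$ and $-\cdots-$. So (i) and (ii) follow from Proposition \ref{prop:sharp}. Part (iii) follows from Theorems \ref{thm:unitary}--\ref{thm:difference}.
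\end{proof}

\begin{remark}
For the word $+\cdots+$ the measure $\wt\mu$ is discrete. So for all $s,t\in\Om$ and every nested extension, the functions $\Phi(\,\cdot\,,\by)$, with $\by$ a mass point, form an orthogonal basis of $L^2(\mu)$ with squared norms $1/\wt\mu(\{\by\})$.

For real $|t|>q$ and the standard system, \eqref{eq:pol} shows that these are the multiples of the Gasper-Rahman polynomials in \cite[Theorem 6.2]{G1}. For $s\in\T$ and $|t|\ge q^{-1}$ we recover \cite[Theorem 6.3]{G1}. For real $s$ the measure $\mu$ may have mixed continuous and discrete parts, of the kind found in Askey-Wilson processes \cite{BW}.

For $t\in\T\setminus\{\pm1\}$ the values of $y_1$ are the solutions of
\[
\alpha t\,(q^{k_1}y_1^{\pm1}/t)_\infty+\overline{\alpha t}\,(q^{k_1}ty_1^{\pm1})_\infty=0,
\]
where $\alpha\neq0$ labels the extension. We then obtain multivariate orthogonality relations of the kind that Suslov \cite{Su} found in one variable.
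\end{remark}

\section{Appendix}

\subsection{The sums $\Sigma_u$}\label{sec:sums}
Let $\mathcal R$ be the set of functions $f$ on $\Z$ for which both series $\sum_{n\ge0}f(\pm n)\zeta^n$ converge near $0$ and extend meromorphically to $\C$. Subtracting principal parts gives an equivalent description. Namely, $f\in\mathcal R$ if and only if, for every $r>0$ and at each end of $\Z$, $f(n)$ is a finite linear combination of terms $n^lc^n$ plus $O(r^{|n|})$. So $\mathcal R$ is an algebra, it is closed under shifts, and it contains $\ka_n^{\pm1}$ and $a_n$ (extended by zero outside $I$).

For $f\in\mathcal R$ we have $\Sigma_u(f(\,\cdot+1))=u^{-1}\Sigma_u(f)$, because the boundary terms of the two series cancel. Consequently, for $f,g\in\mathcal R$ supported in $I$,
\begin{equation}\label{eq:parts}
\Sigma_u\big((\wt X_\pm f)\,g\big)=u^{\pm1}\,\Sigma_u\big(f\,(\wt X_\mp g)\big).
\end{equation}

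\begin{lemma}\label{lem:meromorphic}
Let $A(\zeta)=\sum_mA_m\zeta^m$ be a matrix function holomorphic near $|\zeta|\le1$, and let $Z_{n+1}=A(p^n)Z_n$ for $n\ge0$. Put $\hat Z(u)=\sum_nZ_nu^n$ and $D(u)=\prod_{m\ge0}\det(1-p^muA_0)$. Then $D(u)\hat Z(u)$ extends to an entire function. It depends holomorphically on any parameters on which $A$ and $Z_0$ depend holomorphically.
\end{lemma}
\begin{proof}
Near $u=0$ we have $(1-uA_0)\hat Z(u)=Z_0+u\sum_{m\ge1}A_m\hat Z(p^mu)$. Multiply by $D(pu)$ and by the adjugate of $1-uA_0$. This expresses $(D\hat Z)(u)$ in terms of $(D\hat Z)(p^mu)$, $m\ge1$. The coefficients are holomorphic and summable, since the polynomials $D(pu)/D(p^mu)$ are locally bounded uniformly in $m$. So $D\hat Z$ extends from any disc $|u|<r$ to $|u|<r/p$.
\end{proof}

At each infinite end of $I$, after shifting $n$, the recurrences for $v_{x,s}$ and $\wt v_{y,t}$ are $2\times2$ systems of this form. Their tensor product is again such a system. Hence $v_{x,s},\wt v_{y,t}\in\mathcal R$. Moreover, $\Phi_\pi$ is a quotient of two holomorphic functions of $(x,s,y,t,u)$, whose denominator does not vanish identically in $u$ for any $(x,s,y,t)$.

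\subsection{Proof of Proposition \ref{prop:AW}}\label{sec:evaluation}
By Section \ref{sec:sums} it suffices to prove each formula for generic parameters in some open set.

\emph{Type $+$.} The mirror of \eqref{eq:vphi} gives
\[
v_{x,s}(n)\wt v_{y,t}(n)=\frac{(q^kty^{\pm1})_\infty}{(q^{2k},t^2)_\infty}\,\frac{Q_n}{(p)_n}\Big(\frac qt\Big)^n\rphis{2}{1}{q^ky^{\pm1}/t}{p/t^2}{p^{n+1}}+(t\leftrightarrow t^{-1}).
\]
For small $u$ we expand the ${}_2\varphi_1$ and sum over $n$ with \eqref{eq:gf}. The double series converges absolutely, and we find
\[
\Phi_\pi=\frac{(q^kty^{\pm1},q^{k+1}us^{\pm1}/t)_\infty}{(q^{2k},t^2,qux^{\pm1}/t)_\infty}\rphis{4}{3}{qux^{\pm1}/t,\,q^ky^{\pm1}/t}{q^{k+1}us^{\pm1}/t,\,p/t^2}{p}+(t\leftrightarrow t^{-1}).
\]
This is \eqref{eq:plus}.

\emph{Type $0$.} We use a contour integral, as in \cite{KR,St}. Let $x,y,u$ lie in compact sets and let $|s|,|t|$ be large. Put
\[
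\chi(\zeta)=\chi(\zeta;x,s,\ep,z)=\frac{(q/zs\zeta)_\infty\,\theta(\ep s/\zeta)}{(x^{\pm1}/\zeta,\,qz\zeta/s)_\infty}.
\]
By \eqref{eq:theta},
\begin{equation}\label{eq:chi}
\chi(p\zeta)\big([p\zeta]-[x]\big)=\ep\,\chi(\zeta)\big([qz\zeta]-[s]\big).
\end{equation}
We claim that $U_n=\phi_{x,s}(n)/h_n$ is given by
\begin{equation}\label{eq:mellin}
U_n=\frac{(p,qzx^{\pm1}/s)_\infty}{\theta(q\ep z)}\oint_{|\zeta|=r}\chi(\zeta)\,\zeta^n\frac{d\zeta}{2\pi i\zeta},\qquad\max|x^{\pm1}|<pr,\quad r<|s/qz|.
\end{equation}
By \eqref{eq:chi} and Cauchy's theorem, the right-hand side solves \eqref{eq:gauge}. For $n\ll0$ the contour can be moved to infinity, because $\chi(\zeta/p)/\chi(\zeta)$ is bounded for large $\zeta$. The residues at $\zeta=p^{-m}s/qz$, whose ratios are given by \eqref{eq:chi}, add up to the series defining $U_n$. The outer coefficients of \eqref{eq:gauge} do not vanish, so \eqref{eq:mellin} holds for all $n$.

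Let $h^\vee_n$ and $U^\vee_n=\phi^\vee_{y,t}(n)/h_n^\vee$ be the same objects for $\pi^\vee$, formed with the parameters $(1/\ep,1/z)$. By \eqref{eq:theta}, $(-1)^nh_nh^\vee_{-n}=z^n\theta(q\ep z)/\Theta$. Hence
\[
\Phi_\pi=\frac{\theta(q\ep z)}\Theta\sum_{n\in\Z}U_nU^\vee_{-n}(zu)^n.
\]
For large $|s|,|t|$, both $\chi(\zeta)$ and $\chi(zu\zeta;y,t,1/\ep,1/z)$ are holomorphic on a common annulus. By \eqref{eq:mellin} the sum is then a constant term of their product:
\begin{gather*}
\Phi_\pi=\frac{(p,p,qzx^{\pm1}/s,qy^{\pm1}/zt)_\infty}{\Theta\,\theta(q\ep z)}\oint\mathcal I(\zeta)\frac{d\zeta}{2\pi i\zeta},\\
\mathcal I(\zeta)=\frac{(q/zs\zeta,\,q/tu\zeta)_\infty\,\theta(\ep s/\zeta)\,\theta(t/\ep zu\zeta)}{(x^{\pm1}/\zeta,\,y^{\pm1}/zu\zeta,\,qz\zeta/s,\,qu\zeta/t)_\infty}.
\end{gather*}
The integrand satisfies
\[
\frac{\mathcal I(\zeta/p)}{\mathcal I(\zeta)}=p\,\frac{(x^{\pm1}/\zeta,\,y^{\pm1}/zu\zeta)_1}{(qs^{\pm1}/z\zeta,\,qt^{\pm1}/u\zeta)_1}.
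\]
This tends to $p$ as $\zeta\to\infty$, so the contour can be moved to infinity. It passes the poles $p^{-m}s/qz$ and $p^{-m}t/qu$, $m\in\N$, and the same ratio gives the quotients of consecutive residues. At the first pole of either sequence, the theta functions contribute $\theta(q\ep z)\theta(q\ep us/t)$. We obtain
\[
\begin{split}
\Phi_\pi=\frac{(p)_\infty\theta(q\ep us/t)}\Theta\Bigg[&\frac{(p/s^2,\,pz/stu,\,qy^{\pm1}/zt)_\infty}{(us/zt,\,qy^{\pm1}/us)_\infty}\rphis{4}{3}{qzx^{\pm1}/s,\,qy^{\pm1}/us}{p/s^2,\,pz/stu,\,pzt/us}{p}\\
+\,&\frac{(pu/zst,\,p/t^2,\,qzx^{\pm1}/s)_\infty}{(zt/us,\,qux^{\pm1}/t)_\infty}\rphis{4}{3}{qux^{\pm1}/t,\,qy^{\pm1}/zt}{pu/zst,\,p/t^2,\,pus/zt}{p}\Bigg].
\end{split}
\]
Comparison with \eqref{eq:AW} gives \eqref{eq:zero}.\qed

\begin{thebibliography}{99}
\bibitem{AI} R. Askey, M.E.H. Ismail, \emph{Recurrence relations, continued fractions and orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{49} (1984), no. 300.
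\bibitem{BW} W. Bryc, J. Weso{\l}owski, \emph{Askey-Wilson polynomials, quadratic harnesses and martingales}, Ann. Probab. \textbf{38} (2010), 1221--1262.
\bibitem{BK} I.M. Burban, A.U. Klimyk, \emph{Representations of the quantum algebra $U_q(su_{1,1})$}, J. Phys. A \textbf{26} (1993), 2139--2151.
\bibitem{CI} T.S. Chihara, M.E.H. Ismail, \emph{Extremal measures for a system of orthogonal polynomials}, Constr. Approx. \textbf{9} (1993), 111--119.
\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{GR05} G. Gasper, M. Rahman, \emph{Some systems of multivariable orthogonal Askey-Wilson polynomials}, arXiv:math/0410249.
\bibitem{GI} J.S. Geronimo, P. Iliev, \emph{Multivariable Askey-Wilson function and bispectrality}, Ramanujan J. \textbf{24} (2011), 273--287.
\bibitem{G04} W. Groenevelt, \emph{Bilinear summation formulas from quantum algebra representations}, arXiv:math/0201272.
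\bibitem{G1} W. Groenevelt, \emph{A quantum algebra approach to multivariate Askey-Wilson polynomials}, arXiv:1809.04327.
\bibitem{G2} W. Groenevelt, \emph{Multivariate Askey-Wilson functions and overlap coefficients}, arXiv:2504.09735.
\bibitem{GL} W. Groenevelt, R. Ledoux, \emph{Multivariate analogues of Ruijsenaars' hypergeometric function}, arXiv:2611.00445.
\bibitem{GW} W. Groenevelt, C. Wagenaar, \emph{Quantum algebra approach to univariate and multivariate rational functions of $q$-Racah type}, arXiv:2507.13483.
\bibitem{Il} P. Iliev, \emph{Bispectral commuting difference operators for multivariable Askey-Wilson polynomials}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1577--1598.
\bibitem{KLS} R. Koekoek, P.A. Lesky, R.F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{KR} E. Koelink, H. Rosengren, \emph{Transmutation kernels for the little $q$-Jacobi function transform}, Rocky Mountain J. Math. \textbf{32} (2002), 703--738.
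\bibitem{KS1} E. Koelink, J.V. Stokman, \emph{Fourier transforms on the quantum $SU(1,1)$ group} (with an appendix by M. Rahman), Publ. Res. Inst. Math. Sci. \textbf{37} (2001), 621--715.
\bibitem{KS2} E. Koelink, J.V. Stokman, \emph{The Askey-Wilson function transform}, Int. Math. Res. Not. (2001), no. 22, 1203--1227.
\bibitem{KvdJ} H.T. Koelink, J. Van der Jeugt, \emph{Convolutions for orthogonal polynomials from Lie and quantum algebra representations}, SIAM J. Math. Anal. \textbf{29} (1998), 794--822.
\bibitem{K} T.H. Koornwinder, \emph{Askey-Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993), 795--813.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{R} H. Rosengren, \emph{A new quantum algebraic interpretation of the Askey-Wilson polynomials}, Contemp. Math. \textbf{254} (2000), 371--394.
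\bibitem{St} J.V. Stokman, \emph{Askey-Wilson functions and quantum groups}, arXiv:math/0301330.
\bibitem{Su} S.K. Suslov, \emph{Some orthogonal very-well-poised ${}_8\varphi_7$-functions that generalize Askey-Wilson polynomials}, arXiv:math/9707213.
\bibitem{T} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.
\end{thebibliography}
\end{document}
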